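\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\bth}{\bar\theta}

\title[Incompressible fluids from Newtonian gravitation]{Incompressible fluids from Newtonian gravitation, at and beyond the critical scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

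\begin{document}

\begin{abstract}
We derive the Lake equation, and in particular the incompressible Euler equation, from the least-action orbits of $N$ point masses with an attractive Coulomb or super-Coulomb Riesz interaction, without cutoff or noise. For the repulsive Cauchy problem, Rosenzweig and Serfaty obtained this equation when $N^{s/d-1}/\vep^2\to0$ and asked what happens otherwise. We show that for attractive least-action orbits the limit persists at the critical scaling and a power of $N$ beyond it. The critical scaling is the hydrodynamic scaling, in which the density and the pair potential are both fixed. Down to this scaling, up to a logarithm in the planar Coulomb case, we also treat non-monokinetic motion: Hamilton's principle converges to Brenier's least action principle, and every solution of the kinetic incompressible Euler equation with a regular pressure is, for a short time, a limit of exact orbits. The proof transports a ground state by the flow for short periods and restores it by fast microscopic rearrangements. It needs no information on crystallization.
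\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study $N$ point particles on the flat torus $\T^d=\R^d/\Z^d$, $d\ge2$, which \emph{attract} one another through a pair potential $g$ and feel an external potential $V$:
\begin{equation}\label{eq:Newton}
\begin{cases}
\dot x_i^t=v_i^t,\\[1mm]
\displaystyle\dot v_i^t=\frac1{\vep^2N}\sum_{j\ne i}\nabla g(x_i^t-x_j^t)+\frac1{\vep^2}\nabla V(x_i^t),
\end{cases}
\qquad 1\le i\le N.
\end{equation}
The interaction is the periodic \emph{Riesz} kernel, that is, the solution with zero mean of
\begin{equation}\label{eq:g}
(-\Delta)^\sigma g=\delta_0-1,\qquad \sigma\coloneqq\frac{d-s}2,\qquad d-2\le s<d.
\end{equation}
Near the origin it differs by a smooth function from a positive multiple of $|x|^{-s}$, or of $-\log|x|$ if $s=0$. The external potential is $V=-g*\mu$, where $\mu$ is any smooth positive probability density, so that $\mu$ is the equilibrium measure. For $d=3$, $s=1$ and $\mu\equiv1$, the system \eqref{eq:Newton} is the periodic gravitational $N$-body problem. Reversing the sign of the force gives the periodic, frictionless version of the system in \cite{RS24}.

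As $N\to\infty$ and $\vep\to0$, the spatial density should freeze at $\mu$. If nearby particles have nearly equal velocities, the expected limit is the \emph{Lake equation}
\begin{equation}\label{eq:Lake}
\partial_tu+u\cdot\nabla u=-\nabla p,\qquad\dive(\mu u)=0,
\end{equation}
which is the incompressible Euler equation when $\mu\equiv1$. For general velocity distributions it is the \emph{kinetic incompressible Euler (KIE) equation}
\begin{equation}\label{eq:KIE}
\partial_tf+v\cdot\nabla_xf-\nabla p\cdot\nabla_vf=0,\qquad\int_{\R^d}f\,dv=\mu.
\end{equation}
We derive both equations from \eqref{eq:Newton} along \emph{orbits of least action}, in a range of $\vep$ that modulated-energy arguments do not reach.

\subsection{The critical scaling}\label{ssec:critical}

For $X=(x_1,\dots,x_N)$, let $\mu_X=\frac1N\sum_i\delta_{x_i}$ be the empirical measure on $\T^d$ and let
\begin{equation}\label{eq:FN}
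F_N(X)\coloneqq\frac1{2N^2}\sum_{i\ne j}g(x_i-x_j)-\int g*\mu\,d\mu_X+\frac12\int g*\mu\,d\mu
\end{equation}
be the \emph{modulated potential energy}. We call its minimizers \emph{ground states}, and we set $U_N\coloneqq F_N-\min F_N\ge0$. With $\|X\|^2\coloneqq\frac1N\sum_i|x_i|^2$, the system \eqref{eq:Newton} is the Euler--Lagrange equation of
\begin{equation}\label{eq:action}
\Ac_N(X)\coloneqq\int_0^T\Big(\frac12\|\dot X^t\|^2+\frac1{\vep^2}U_N(X^t)\Big)dt.
\end{equation}
An orbit of least action is a path in $(\R^d)^N$ that minimizes \eqref{eq:action} with given endpoints.

The microscopic arrangement of the particles affects $F_N$ at order $N^{s/d-1}$. Its weight relative to the kinetic energy is therefore
\begin{equation}\label{eq:theta}
\theta\coloneqq\frac{N^{s/d-1}}{\vep^2}.
\end{equation}
When $\theta\to0$ the arrangement is invisible. At the \emph{critical scaling} $\theta\sim1$, shearing a ground state can cost as much energy as the flow carries, and one might expect an elastic solid instead of a fluid.

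The critical scaling has a concrete meaning. Take $d=3$, $s=1$, $\mu\equiv1$, $N=L^3$ and $\theta=1$, so that $\vep=1/L$. Then $q_i(t)\coloneqq Lx_i^{t/L}$ solves
\begin{equation}\label{eq:hydro}
\ddot q_i=\sum_{j\ne i}\nabla g_L(q_i-q_j),
\end{equation}
where $g_L(q)=L^{-1}g(q/L)\approx\frac1{4\pi|q|}$ is the Green function of the torus of side $L$. The masses, the density and the gravitational constant are fixed, and only the size of the box grows. Thus $\theta=1$ is the \emph{hydrodynamic limit} in Euler scaling.

\subsection{Prior work}\label{ssec:prior}

For the repulsive Cauchy problem, Han-Kwan and Iacobelli \cite{HKI21} derived the Euler equation by combining Brenier's modulated energy \cite{Bre00a} with the method of Duerinckx and Serfaty \cite[Appendix]{Ser20}. Rosenzweig \cite{Ros23} reached the range $\theta\to0$ in the Coulomb case. Rosenzweig and Serfaty \cite{RS24} then obtained the Lake equation for trapped Riesz gases in the same range. They showed that the modulated energy need not vanish when $\theta\gtrsim1$, and asked which equation describes that regime. For a magnetized version, see \cite{BCY26}.

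Much less is known for non-monokinetic motion. The KIE equation was derived in \cite{GPI18} from a regularized particle system, with $\vep\to0$ very slowly. Even for $\vep=1$, the Vlasov--Poisson limit without cutoff is recent. Duerinckx and Jabin \cite{DJ26} proved it in the plane, and He and Lin \cite{HL26a,HL26b} proved it in three dimensions, for short times and both signs. On the hydrodynamic side, the derivation of the Euler equations at fixed density by Olla, Varadhan and Yau \cite{OVY93} uses noise. The derivation from hard spheres by Deng, Hani and Ma \cite{DHM25} passes through a low density limit. All of these works concern the Cauchy problem.

The variational point of view goes back to Arnold \cite{Arn66}. Brenier \cite{Bre89,Bre99} relaxed it to \emph{generalized flows}, which are the variational form of \eqref{eq:KIE}; see also \cite{Shn94,AF09}. Least-action orbits of gravitating masses are used in cosmology \cite{Pee89}, and their continuum version was studied by Loeper \cite{Loe06b}. The work closest to ours is that of M\'erigot and Mirebeau \cite{MM16}; see also \cite{Bre00b}. They approximate Brenier's minimizers by particle paths, with a Wasserstein penalty in place of a pair interaction. Their penalty is chosen so that the cost of discreteness vanishes, which is the analogue of $\theta\to0$.

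\subsection{Informal statement of main results}\label{ssec:results}

We set
\begin{equation}\label{eq:kappa}
a\coloneqq N^{-1/d},\qquad\kappa\coloneqq a^{\sigma^2},\qquad\bth\coloneqq\max(\theta,1).
\end{equation}
The precise versions of the next two statements are Theorem \ref{thm:Lake} and Theorem \ref{thm:Brenier}, together with Corollary \ref{cor:KIE}.

\begin{thm}[Informal]\label{thm:A}
Let $(u,p)$ be a smooth solution of \eqref{eq:Lake} on $[0,T]$ with flow $\Phi^t$. Suppose that $\nabla^2p\le\lambda I$ with $\lambda T^2<\pi^2$. Let $X^0$ be an evenly spread configuration. Then any orbit of least action from $X^0$ to $\Phi^T(X^0)$ is a collision-free solution of \eqref{eq:Newton}, and
\begin{equation}\label{eq:informal}
\int_0^T\frac1N\sum_{i=1}^N|v_i^t-u^t(x_i^t)|^2dt\le C\big(\vep^2+(\bth\kappa)^{2/3}\big).
\end{equation}
In particular, the Lake equation is the limit whenever $\vep\to0$ and $\theta\ll N^{\sigma^2/d}$.
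\end{thm}

For gravitation in three dimensions the range is $N^{-1/2}\ll\vep\ll1$, while the critical scaling is $\vep=N^{-1/3}$. Taking $\theta=1$, we find that every smooth solution of the incompressible Euler equation on $\T^3$ is, for a short time, the hydrodynamic limit of exact solutions of \eqref{eq:hydro}, with mean square error $O(L^{-2/3})$. We know of no earlier derivation of this equation from deterministic point particles with a fixed pair potential at fixed density.

\begin{thm}[Informal]\label{thm:B}
Suppose that $\vep\to0$ and that $\theta$ stays bounded ($\theta\log N$ if $s=0$). Fix any $T$, and take evenly spread initial and final configurations, paired in an arbitrary way. Then the least action converges to Brenier's least action, and the orbits converge along subsequences to minimizing generalized flows. Every solution of \eqref{eq:KIE} with finite energy and a $C^2$ pressure is, for a short time, such a limit.
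\end{thm}

No stability condition of Penrose type and no smoothness of $f$ are required.

\begin{remark}
These results answer the question of \cite{RS24} for the attractive force and the two-point problem only. We prescribe the positions at two times, and the initial velocities are chosen by the minimization. We make no claim about typical initial data. We also prove nothing about the repulsive system when $\theta\gtrsim1$: its action is not bounded below, and our method does not apply. The condition $\lambda T^2<\pi^2$ is Brenier's classical sufficient condition for an Euler flow to be minimizing \cite{Bre89}. We do not know whether the exponent $\sigma^2/d$ is optimal.
\end{remark}

\subsection{Method of proof}\label{ssec:method}

The main task is to build a path that follows the fluid while $\vep^{-2}U_N$ stays small on average. Transporting a configuration by the flow gives $\vep^{-2}U_N\lesssim\theta$ and no better, which explains the usual threshold. We combine two observations.

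First, a ground state is a critical point of $F_N$, and its second variation along an incompressible flow is $O(N^{s/d-1})$. Transporting it for a time $\tau$ therefore costs only $\theta\tau^2$ per unit time.

Second, any evenly spread configuration can be turned into a ground state by moving the particles a very short distance. An optimal matching keeps the particles separated on the way. If this move is made at the right speed, its action is $O(\bth^{1/2}\kappa)$.

Restoring the ground state once in every period $\tau$ thus costs
\[
\bth\tau^2+\frac{\bth^{1/2}\kappa}{\tau},
\]
and the minimum over $\tau$ is of order $(\bth\kappa)^{2/3}$. The only properties of ground states that we use are separation and equidistribution. The pressure then serves as a calibration, which forces every path of nearly minimal action to follow the flow.

For a generalized flow, we could let the particles follow independent random paths, but this again costs $\theta$ per unit time. We therefore replace the generalized flow by one that is classical outside a set of times of small measure. Independent paths are used on that set, and the construction above is used elsewhere.

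\subsection{Organization of article}

Section \ref{sec:energy} contains the estimates on $F_N$ and its ground states. Section \ref{sec:orbits} shows that orbits of least action exist and have no collisions. Theorem \ref{thm:A} is proved in Section \ref{sec:main}, and Theorem \ref{thm:B} in Section \ref{sec:kinetic}. Appendix \ref{sec:app} contains the two approximation results for generalized flows that Section \ref{sec:kinetic} uses.

\subsection{Notation}

Configurations and paths take values in $\R^d$ and are projected to $\T^d$ when needed. Maps act on configurations particle by particle. Diffeomorphisms of $\T^d$ that are isotopic to the identity are identified with their lifts along the isotopy. We write $\dist$ for the distance on $\T^d$, $W_2$ for the quadratic Wasserstein distance, $\langle k\rangle=1+|k|$, and
\[
\|h\|_{\dot H^{-\alpha}}^2=\sum_{k\ne0}|2\pi k|^{-2\alpha}|\hat h(k)|^2.
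\]
Constants $c,C>0$ depend on $d,s,\mu$ and on the objects indicated, but not on $N$ or $\vep$ unless we say so. Note that $\sigma\in(0,1]$, $N^{s/d-1}=a^{2\sigma}$ and $a\le a^\sigma\le\kappa$. We put $\mathsf L_N\coloneqq1+\mathbf 1_{s=0}\log N$.

\section{The modulated potential energy and its ground states}\label{sec:energy}

\subsection{The kernel}

Let $S$ be a random vector in $\R^d$ with characteristic function $e^{-|\xi|^{2\sigma}}$. Its density is continuous, positive, and at most $C\langle x\rangle^{-d-2\sigma}$; see \cite{BG60}. Let $P_t$ be the density of $t^{1/2\sigma}S$ modulo $\Z^d$, so that $\hat P_t(k)=e^{-t|2\pi k|^{2\sigma}}$. For $r>0$, comparing Fourier coefficients gives
\begin{equation}\label{eq:split}
g=g_r+w_r-r^{2\sigma},\qquad g_r\coloneqq g*P_{r^{2\sigma}},\qquad w_r\coloneqq\int_0^{r^{2\sigma}}P_t\,dt.
\end{equation}
The function $g_r$ is smooth, and $\int w_r=r^{2\sigma}$. Writing $|x|=\dist(x,0)$, the bounds on the density of $S$ give
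\begin{equation}\label{eq:w}
0\le w_r(x)\le Cr^{4\sigma}|x|^{-d-2\sigma},\qquad w_r(x)\ge cr^{-s}\quad\text{if }|x|\le r/2.
\end{equation}

\subsection{Transport}

We recall three standard facts. Part (b) is due to Loeper \cite{Loe06a}, and the bound on $W_2$ in part (c) can be found in \cite{Pey18}.

\begin{lemma}\label{lem:OT}
\leavevmode
\begin{enumerate}[(a)]
\item Let $(x,x+\xi)$ and $(x',x'+\xi')$ lie in the support of a $W_2$-optimal plan on $\T^d$, where $\xi,\xi'$ are shortest displacements. For $\beta\in[0,1]$,
\[
\dist(x+\beta\xi,x'+\beta\xi')\ge\max\big\{(1-\beta)\dist(x,x'),\ \beta\dist(x+\xi,x'+\xi')\big\}.
\]
In particular, if the second marginal has density at most $\Lambda$, then the law of $x+\beta\xi$ has density at most $\beta^{-d}\Lambda$.
\item If $0\le\rho,\rho'\le\Lambda$ have the same mass, then $\|\rho-\rho'\|_{\dot H^{-\alpha}}\le C_\Lambda W_2(\rho,\rho')^\alpha$ for $\alpha\in(0,1]$.
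\item Let $\rho\ge\rho_0>0$ and $\rho'\ge0$ be bounded and have the same mass. There is a measure on paths $\omega\in H^1(0,1)$ whose marginal at time $t$ is $(1-t)^2\rho+(1-(1-t)^2)\rho'$, and for which the integral of $\int_0^1|\dot\omega|^2dt$ is at most $4\rho_0^{-1}\|\rho-\rho'\|_{\dot H^{-1}}^2$. In particular, $W_2(\rho,\rho')\le2\rho_0^{-1/2}\|\rho-\rho'\|_{\dot H^{-1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose lifts for which the left side equals $|(1-\beta)b+\beta b'|$, where $b=x-x'$ and $b'=b+\xi-\xi'$. Exchanging the two targets cannot lower the cost, so $b\cdot b'\ge0$. This gives the inequality. It shows that $x+\xi$ is a $\beta^{-1}$-Lipschitz function of $x+\beta\xi$, which gives the density bound.

(b) By (a), the interpolants have density at most $2^d\Lambda$. Hence $|\int\phi\,(\rho-\rho')|\le C_\Lambda\|\nabla\phi\|_{L^2}W_2(\rho,\rho')$ for smooth $\phi$. This is the case $\alpha=1$. Interpolate with $L^2$ for the others.

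(c) Choose $j$ with $\dive j=\rho-\rho'$ and $\|j\|_{L^2}=\|\rho-\rho'\|_{\dot H^{-1}}$. The given curve of densities solves the continuity equation with flux $2(1-t)j$, and it is at least $(1-t)^2\rho_0$. Now apply the superposition principle \cite[Theorem 8.2.1]{AGS08}: a solution of the continuity equation with a square integrable velocity is the family of marginals of a measure on integral curves of that velocity.
\end{proof}

For a smooth positive probability density $\rho$, let $M[\rho]$ be Moser's map \cite{Mos65}. It is the flow, from $\beta=0$ to $\beta=1$, of the field
\[
\frac{\nabla\Delta^{-1}(\rho-1)}{(1-\beta)\rho+\beta}.
\]
It is a diffeomorphism that sends $\rho$ to Lebesgue measure, and $M[1]$ is the identity. The map $\rho\mapsto M[\rho]$ is continuous from $C^2$ to $C^1$. Along a curve $\rho^t$ we have
\begin{equation}\label{eq:Moser}
\|DM[\rho^t]\|_{L^\infty}\le C,\qquad\|\partial_tM[\rho^t]\|_{L^\infty}\le C\|\partial_t\rho^t\|_{C^1},
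\end{equation}
where $C$ depends only on $\|\rho^t\|_{C^2}$ and $\inf\rho^t$.

\subsection{Energy bounds}

We say that $X$ is \emph{$K$-separated} if $\dist(x_i,x_j)\ge a/K$ for $i\ne j$. We say that it is \emph{$K$-regular} if, in addition, $W_2(\mu_X,\mu)\le Ka^\sigma$. This is the meaning of ``evenly spread'' in the introduction. A diffeomorphism that preserves $\mu$ and is bi-Lipschitz with constant $\Lambda$ sends $K$-regular configurations to $\Lambda K$-regular ones.

Regular configurations exist for every $N$. Cut the unit cube into $N$ boxes of equal volume with sides comparable to $a$, by slicing one coordinate at a time, and apply $M[\mu]^{-1}$ to their centers. The resulting configuration $X^\sharp$ is $C$-separated and satisfies $W_2(\mu_{X^\sharp},\mu)\le Ca$.

Let $\nu_X\coloneqq\mu_X-\mu$ and
\[
D(X)\coloneqq\sum_{0<|k|\le1/a}|2\pi k|^{-2\sigma}|\hat\nu_X(k)|^2.
\]

\begin{lemma}\label{lem:energy}
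For every configuration $X$,
\begin{equation}\label{eq:coercive}
D(X)\le C\big(U_N(X)+a^{2\sigma}\big),\qquad\min F_N\ge-Ca^{2\sigma}\mathsf L_N.
\end{equation}
If $X$ is $K$-separated, then
\begin{gather}
\sum_{k\ne0}|k|^{-2\sigma}\langle ak\rangle^{-d}|\hat\nu_X(k)|^2\le C_K\big(D(X)+a^{2\sigma}\big),\label{eq:high}\\
U_N(X)\le C_K\big(a^{2\sigma}+W_2(\mu_X,\mu)^{2\sigma}\big).\label{eq:upper}
\end{gather}
In particular, $U_N(X)\le C_K\kappa^2$ if $X$ is $K$-regular.
\end{lemma}

\begin{proof}
Let $X$ be $K$-separated. For $R\ge1/a$, let $\chi_R$ be a standard even, nonnegative mollifier supported in the ball of radius $1/(10R)$. Then $\hat\chi_R(k)\ge\frac12$ for $|k|\le R$. Separation gives $\|\mu_X*\chi_R\|_{L^\infty}\le C_K(aR)^d$, so by Plancherel's theorem
\[
\sum_{|k|\le R}|\hat\nu_X(k)|^2\le C_K(aR)^d.
\]
Summing over dyadic $R$ proves \eqref{eq:high}. Convolution does not increase $W_2$, so Lemma \ref{lem:OT}(b) gives
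\begin{equation}\label{eq:DW}
D(X)\le4\|\nu_X*\chi_{1/a}\|_{\dot H^{-\sigma}}^2\le C_KW_2(\mu_X,\mu)^{2\sigma}.
\end{equation}

For an arbitrary configuration, insert \eqref{eq:split} with $r=a$ into \eqref{eq:FN}. Since $0\le w_a*\mu\le Ca^{2\sigma}$, we obtain
\begin{equation}\label{eq:expand}
2F_N(X)+\frac{g_a(0)}N=\sum_{k\ne0}\frac{e^{-|2\pi ak|^{2\sigma}}}{|2\pi k|^{2\sigma}}|\hat\nu_X(k)|^2+\frac1{N^2}\sum_{i\ne j}w_a(x_i-x_j)+O(a^{2\sigma}).
\end{equation}
Both sums are nonnegative, and the first is at least $cD(X)$. If $X$ is $K$-separated, then \eqref{eq:w} bounds the second sum by $C_Ka^{2\sigma}$. By \eqref{eq:high} and \eqref{eq:DW}, the right side of \eqref{eq:expand} is then at most $C_K(a^{2\sigma}+W_2(\mu_X,\mu)^{2\sigma})$. Testing with $X^\sharp$ shows that
\[
2\min F_N+\frac{g_a(0)}N=O(a^{2\sigma}).
\]
So the left side of \eqref{eq:expand} is $2U_N(X)+O(a^{2\sigma})$. This proves \eqref{eq:upper} and the first bound in \eqref{eq:coercive}. The second follows from $g_a(0)\le Ca^{-s}\mathsf L_N$.
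\end{proof}

\subsection{Ground states}

Fix a ground state $X^*$. Any relabeling or change of lifts gives another one. The separation argument below is a version of an argument of Lieb; compare \cite{PS17}.

\begin{lemma}\label{lem:ground}
The configuration $X^*$ is $C$-regular, and $D(X^*)\le Ca^{2\sigma}$.
\end{lemma}

\begin{proof}
The bound on $D$ is \eqref{eq:coercive}. The point $x_i^*$ minimizes $h\coloneqq\frac1N\sum_{j\ne i}g(\cdot-x_j^*)-g*\mu$, so $h(x_i^*)\le h*P_{r^{2\sigma}}(x_i^*)$. By \eqref{eq:split}, this implies
\[
\frac1N\sum_{j\ne i}w_r(x_i^*-x_j^*)\le w_r*\mu(x_i^*)\le Cr^{d-s}.
\]
Take $r=2\dist(x_i^*,x_j^*)$. Then \eqref{eq:w} gives $cr^{-s}\le CNr^{d-s}$, that is, $r\ge ca$.

Consequently, $\rho\coloneqq\mu_{X^*}*\chi_{1/a}$ is bounded. Splitting the frequencies at $1/a$ gives
\[
\|\rho-\mu\|_{\dot H^{-1}}^2\le C\big(D(X^*)+a^2\big)\le Ca^{2\sigma}.
\]
We conclude by Lemma \ref{lem:OT}(c) and the bound $W_2(\rho,\mu_{X^*})\le a$.
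\end{proof}

\begin{lemma}\label{lem:match}
If $Z$ is $K$-regular, there is a ground state $Y$ with $\|Y-Z\|\le C_Ka^\sigma$ such that every configuration on the segment from $Z$ to $Y$ is $C_K$-regular.
\end{lemma}

\begin{proof}
Relabel and lift $X^*$ according to an optimal matching with $Z$. Then $\|Y-Z\|=W_2(\mu_Z,\mu_{X^*})\le C_Ka^\sigma$, which also bounds $W_2$ along the segment. Separation along the segment follows from Lemma \ref{lem:OT}(a).
\end{proof}

The next estimate is a second-order commutator estimate. Sharp estimates of this type, for general configurations in $\R^d$, are due to Rosenzweig and Serfaty \cite{RS24c}. For separated points on the torus there is a short direct proof.

\begin{prop}\label{prop:second}
Let $(\Psi^t)_{0\le t\le1}$ be a smooth family of $\mu$-preserving diffeomorphisms with $\Psi^0=\mathrm{id}$. Then
\[
U_N(\Psi^t(X^*))\le Ca^{2\sigma}t^2.
\]
The constant depends on finitely many derivatives of $\Psi$ and on the Lipschitz constants of the inverses. The same holds on any shorter time interval.
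\end{prop}

\begin{proof}
The function $\varphi(t)\coloneqq U_N(\Psi^t(X^*))$ is smooth. Since $X^*$ is a minimizer, $\varphi(0)=\varphi'(0)=0$. Write $\nu=\nu_{X^*}$. Since $\Psi^t$ preserves $\mu$,
\[
\varphi''(t)=\frac12\iint_{x\ne y}G(x,y)\,d\nu(x)\,d\nu(y),\qquad G(x,y)\coloneqq\partial_t^2\big[g(\Psi^t(x)-\Psi^t(y))\big].
\]
For small $z$, the vector $\Psi^t(y+z)-\Psi^t(y)$ has length comparable to $|z|$, and its derivatives in $t$ and $y$ are $O(|z|)$. In every term of $G$ at least one derivative falls on $g$. Hence, also when $s=0$,
\begin{equation}\label{eq:symbol}
|\partial_y^\alpha\partial_z^\beta G(y+z,y)|\le C_{\alpha\beta}|z|^{-s-|\beta|}.
\end{equation}

Use a smooth dyadic partition of unity in $z$ to write $G=\sum_{j\ge0}G_j$, with $G_j$ supported where $|z|\sim2^{-j}$. By Lemma \ref{lem:ground}, we can choose $J$ with $2^J\sim1/a$ such that no pair of distinct particles lies in the support of $G_j$ for $j>J$. These scales contribute at most $C\int_{|z|\le Ca}|z|^{-s}dz\le Ca^{2\sigma}$.

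For $j\le J$, expand $G_j(y+z,y)=\sum_{m,k}b_j(m,k)e^{2\pi i(m\cdot y+k\cdot z)}$. With $n=d+3$, integration by parts and \eqref{eq:symbol} give
\[
|b_j(m,k)|\le C2^{-2\sigma j}\langle m\rangle^{-2n}\langle2^{-j}k\rangle^{-n}.
\]
The kernel $G_j$ vanishes near the diagonal, and $\langle2^{-j}(k-m)\rangle\le\langle2^{-j}k\rangle\langle m\rangle$. Therefore
\[
\Big|\iint G_j\,d\nu\,d\nu\Big|\le\sum_{m,k}|b_j(m,k)|\,|\hat\nu(k)|\,|\hat\nu(k-m)|\le C2^{-2\sigma j}\sum_{k\ne0}\langle2^{-j}k\rangle^{-n}|\hat\nu(k)|^2.
\]
For $k\ne0$ we have $\sum_{j\le J}2^{-2\sigma j}\langle2^{-j}k\rangle^{-n}\le C|k|^{-2\sigma}\langle ak\rangle^{2\sigma-n}$. By \eqref{eq:high} and Lemma \ref{lem:ground}, we conclude that $|\varphi''|\le Ca^{2\sigma}$.
\end{proof}

\section{Orbits of least action}\label{sec:orbits}

We first check that minimizers solve Newton's equations. The proof follows Marchal's idea of averaging over perturbations \cite{Mar02,FT04}. Averaging against a stable law treats all pairs at once.

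\begin{lemma}\label{lem:exist}
Let $X^0,X^T$ be configurations whose points are distinct in $\T^d$. Then $\Ac_N$ has a minimizer among $H^1$ paths from $X^0$ to $X^T$. Every minimizer is a smooth, collision-free solution of \eqref{eq:Newton}.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $N$, $\vep$ and the minimizer. Since $d\ge2$, some smooth path between the endpoints avoids collisions, so the infimum is finite. The function $U_N$ is nonnegative and lower semicontinuous, so a minimizer $X$ exists. It suffices to exclude collisions.

Suppose that $x_i^{t_0}=x_j^{t_0}$ in $\T^d$ for some $t_0\in(0,T)$. Let $\beta\colon[0,T]\to[0,1]$ be smooth, equal to one near $t_0$ and to zero at the endpoints. For small $r>0$, put $\xi\coloneqq rS\mathbf 1_{r|S|\le1}$. Then
\[
\E\xi=0,\qquad\E|\xi|^2+\mathbb P(r|S|>1)\le Cr^{2\sigma}.
\]
Replace $x_i^t$ by $x_i^t+\beta(t)\xi$. In expectation, the kinetic term and the smooth term $g*\mu$ change by $O(r^{2\sigma})$. For the pair terms, let $\tilde g\coloneqq g-\min g\ge0$. By \eqref{eq:split}, for $z\ne0$,
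\[
\E\tilde g(z+\beta\xi)\le\E\tilde g(z+\beta rS)+Cr^{2\sigma}\tilde g(z)\le\tilde g(z)-w_{\beta r}(z)+Cr^{2\sigma}\big(1+\tilde g(z)\big).
\]
The action is finite, so $\tilde g(x_i^t-x_l^t)$ is integrable in time for every $l\ne i$. Minimality therefore gives
\[
\int_0^Tw_{\beta(t)r}(x_i^t-x_j^t)\,dt\le Cr^{2\sigma}=Cr^{d-s}\le Cr^{2-s}.
\]
On the other hand, $X\in H^1$ implies $\dist(x_i^t,x_j^t)=o(|t-t_0|^{1/2})$. So this distance is at most $r/2$ on an interval around $t_0$ of length much larger than $r^2$. By \eqref{eq:w}, the integral divided by $r^{2-s}$ tends to infinity as $r\to0$, a contradiction.
\end{proof}

We also need the calibration inequality of \cite{Bre89}.

\begin{lemma}\label{lem:calib}
Let $p\in C([0,T];C^2(\T^d))$ satisfy $\nabla^2p\le\lambda I$ with $\lambda T^2<\pi^2$, and put $c_0\coloneqq\frac12(1-\lambda T^2/\pi^2)$. If $\ddot\omega=-\nabla p^t(\omega)$ and $h\in H^1_0((0,T);\R^d)$, then
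\[
\int_0^T\Big(\frac12|\dot\omega+\dot h|^2-p^t(\omega+h)\Big)dt\ge\int_0^T\Big(\frac12|\dot\omega|^2-p^t(\omega)\Big)dt+c_0\int_0^T|\dot h|^2dt.
\]
\end{lemma}

\begin{proof}
Use $p(\omega+h)\le p(\omega)+\nabla p(\omega)\cdot h+\frac\lambda2|h|^2$. The terms linear in $h$ cancel after an integration by parts. Conclude with the Poincar\'e inequality $\int|h|^2\le(T/\pi)^2\int|\dot h|^2$.
\end{proof}

\section{Main proof}\label{sec:main}

\subsection{Statement of main result}

\begin{thm}\label{thm:Lake}
Let $(u,p)$ be a smooth solution of \eqref{eq:Lake} on $[0,T]\times\T^d$ with flow $\Phi^t$. Suppose that $\nabla^2p\le\lambda I$ with $\lambda T^2<\pi^2$, and let $K\ge1$. There are constants $C$ and $N_0$, depending only on $d,s,\mu,K,T,u,p$, with the following property.

Let $N\ge N_0$ and $\bth\kappa\le1$, let $X^0$ be $K$-regular, and let $X$ be any orbit of least action from $X^0$ to $\Phi^T(X^0)$. Then $X$ is a collision-free solution of \eqref{eq:Newton}, and
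\begin{equation}\label{eq:main}
\sup_{0\le t\le T}\|X^t-\Phi^t(X^0)\|^2+\int_0^T\Big(\|\dot X^t-u^t(X^t)\|^2+\frac{U_N(X^t)}{\vep^2}\Big)dt\le C\big(\vep^2+(\bth\kappa)^{2/3}\big).
\end{equation}
\end{thm}

If $\vep\to0$ and $\bth\kappa\to0$, it follows that $\frac1N\sum_i\delta_{(x_i^t,v_i^t)}$ converges to $\mu(x)\delta_{u^t(x)}(v)$ in $L^2(0,T;W_2)$. If moreover $\theta\ge1$, then $U_N=o(N^{s/d-1})$ on average in time. In this sense the particles flow like a perfect fluid while remaining close to a ground state.

\subsection{Restoring the ground state}

\begin{prop}\label{prop:flow}
Let $\Phi^t$, $t\in[0,T]$, be the flow of a smooth field $u$ with $\dive(\mu u)=0$, and let $X^0$ be $K$-regular. If $N$ is large and $\bth\kappa\le1$, there is a path $X$ from $X^0$ to $\Phi^T(X^0)$ with
\[
\Ac_N(X)\le\frac12\int_0^T\|\dot\Phi^t(X^0)\|^2dt+C(\bth\kappa)^{2/3}.
\]
The constant and the threshold on $N$ depend only on $d,s,\mu,K,T,u$.
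\end{prop}

\begin{proof}
Divide $[0,T]$ into intervals $[t_k,t_{k+1}]$ of equal length $\tau$, and choose a second time scale $\delta$, as follows:
\[
\tfrac12\kappa^{1/3}\bth^{-1/6}\le\tau\le\kappa^{1/3}\bth^{-1/6},\qquad\delta\coloneqq\frac{a^{2\sigma}}{\kappa\bth^{1/2}}.
\]
Since $a^\sigma\le\kappa$, we have $\delta\le2\kappa^{2/3}\tau$. Hence $2\delta<\tau$ for large $N$.

The configurations $Z_k\coloneqq\Phi^{t_k}(X^0)$ are $C$-regular, uniformly in $k$. Let $Y_k$ be the ground state associated with $Z_k$ by Lemma \ref{lem:match}. Let $\beta$ be the piecewise affine function that vanishes at every $t_k$ and equals one on every interval $[t_k+\delta,t_{k+1}-\delta]$. For $t\in[t_k,t_{k+1}]$, set
\[
X^t\coloneqq\Psi_k^t\big(Z_k+\beta(t)(Y_k-Z_k)\big),\qquad\Psi_k^t\coloneqq\Phi^t\circ(\Phi^{t_k})^{-1}.
\]
This path is continuous, and it equals $\Phi^t(X^0)$ at every $t_k$.

\textbf{The kinetic term.} We have $\dot X^t=u^t(X^t)+\dot\beta\,D\Psi_k^t\,(Y_k-Z_k)$ and $\|Y_k-Z_k\|\le Ca^\sigma$. Thus $e^t\coloneqq\dot X^t-\dot\Phi^t(X^0)$ satisfies $\|e^t\|\le Ca^\sigma(1+|\dot\beta(t)|)$. It follows that
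\[
\frac12\int_0^T\big(\|\dot X^t\|^2-\|\dot\Phi^t(X^0)\|^2\big)dt\le C\int_0^T\big(\|e^t\|+\|e^t\|^2\big)dt\le\frac C\tau\Big(a^\sigma+\frac{a^{2\sigma}}\delta\Big)\le\frac{C\bth^{1/2}\kappa}\tau.
\]

\textbf{The potential term.} Where $\beta=1$, Proposition \ref{prop:second} gives $U_N(X^t)\le Ca^{2\sigma}\tau^2$. The remaining times have total measure at most $C\delta/\tau$. At those times $X^t$ is $C$-regular by Lemma \ref{lem:match}, so $U_N(X^t)\le C\kappa^2$ by Lemma \ref{lem:energy}. Since $\vep^{-2}\le\bth a^{-2\sigma}$,
\[
\frac1{\vep^2}\int_0^TU_N(X^t)\,dt\le C\bth\tau^2+\frac{C\delta\kappa^2\bth}{\tau a^{2\sigma}}=C\bth\tau^2+\frac{C\bth^{1/2}\kappa}\tau.
\]
By the choice of $\tau$, both terms on the right are $O((\bth\kappa)^{2/3})$.
\end{proof}

\subsection{Calibration by the pressure}

\begin{proof}[Proof of Theorem \ref{thm:Lake}]
Lemma \ref{lem:exist} shows that $X$ is a collision-free solution. Put $H^t\coloneqq X^t-\Phi^t(X^0)$, which vanishes at both endpoints. The curves $t\mapsto\Phi^t(x)$ solve $\ddot\omega=-\nabla p^t(\omega)$. Apply Lemma \ref{lem:calib} to each particle and average. Comparing with the path of Proposition \ref{prop:flow} then gives
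\begin{equation}\label{eq:compare}
c_0\int_0^T\|\dot H^t\|^2dt+\frac1{\vep^2}\int_0^TU_N(X^t)\,dt\le C(\bth\kappa)^{2/3}+\int_0^T\Big|\int p^t\,d\big(\nu_{X^t}-\nu_{\Phi^t(X^0)}\big)\Big|dt.
\end{equation}
Since $\Phi^t(X^0)$ is $C$-regular, $|\int p^t\,d\nu_{\Phi^t(X^0)}|\le Ca^\sigma$. For the other term, split the frequencies at $1/a$ and use \eqref{eq:coercive}:
\[
\Big|\int p^t\,d\nu_{X^t}\Big|\le CD(X^t)^{1/2}+2\sum_{|k|>1/a}|\hat p^t(k)|\le\frac{U_N(X^t)}{2\vep^2}+C(\vep^2+a^\sigma).
\]
We absorb the first term into the left side of \eqref{eq:compare}, and note that $a^\sigma\le(\bth\kappa)^{2/3}$. Finally, $\sup_t\|H^t\|^2\le T\int_0^T\|\dot H^t\|^2dt$ and $\|\dot X^t-u^t(X^t)\|\le\|\dot H^t\|+C\|H^t\|$. This proves \eqref{eq:main}.
\end{proof}

\section{Non-monokinetic limits}\label{sec:kinetic}

\subsection{Statement of the result}

In this section two paths in $\R^d$, or two pairs of points, are identified if they differ by a common translation in $\Z^d$. Distances between them are the quotient distances.

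A \emph{generalized flow} on $[0,T]$ is the law $\eta$ of a random $H^1$ path $\omega$ such that $\omega(t)$ has law $\mu$ on $\T^d$ for every $t$, and whose action
\[
A(\eta)\coloneqq\frac12\,\E\int_0^T|\dot\omega|^2dt
\]
is finite. Its \emph{endpoint law} is the law of $(\omega(0),\omega(T))$. A law $\gamma$ of pairs $(x,y)$ is \emph{admissible} if $x$ and $y$ have law $\mu$ on $\T^d$ and $\E|y-x|^2<\infty$. Brenier's least action is
\[
B_T(\gamma)\coloneqq\inf\{A(\eta):\eta\text{ has endpoint law }\gamma\}=\frac{B_1(\gamma)}T.
\]
It is finite, and continuous for $W_2$ among admissible laws, by Lemma \ref{lem:glue}. We say that $\eta$ is \emph{classical} on an interval if, on that interval, almost every path is an integral curve of one smooth time-dependent vector field. The flow of that field then preserves $\mu$.

We write $\gamma_{X,X'}\coloneqq\frac1N\sum_i\delta_{(x_i,x_i')}$. Throughout the section we assume that
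\begin{equation}\label{eq:range}
\vep_N\to0,\qquad\Theta\coloneqq\sup_N\theta\,\mathsf L_N<\infty.
\end{equation}

\begin{thm}\label{thm:Brenier}
Assume \eqref{eq:range}, and let $T>0$. Let $X_N^0,X_N^T$ be $K$-regular configurations with $\gamma_{X_N^0,X_N^T}\to\gamma$ in $W_2$. Let $X_N$ be orbits of least action between them, and let $\eta_N$ be the empirical measure of the $N$ trajectories. Then
\[
\Ac_N(X_N)\to B_T(\gamma),\qquad\frac1{\vep_N^2}\int_0^TU_N(X_N^t)\,dt\to0.
\]
Moreover, every subsequence of $(\eta_N)$ has a further subsequence that converges, in the distance $W_2$ built on the $H^1$ norm, to a generalized flow minimizing $B_T(\gamma)$.
\end{thm}

\begin{cor}\label{cor:KIE}
Let $p$ be as in Lemma \ref{lem:calib}. Let $f^t$ be a solution of \eqref{eq:KIE} on $[0,T]$, in the following sense: $f^0$ is a probability measure with $\int|v|^2df^0<\infty$, the measure $f^t$ is its image under the flow of $\ddot\omega=-\nabla p^t(\omega)$, and the spatial marginal of $f^t$ is $\mu$ for all $t$. Under \eqref{eq:range}, there are collision-free solutions of \eqref{eq:Newton} such that
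\[
\int_0^TW_2\Big(\frac1N\sum_{i=1}^N\delta_{(x_i^t,v_i^t)},\,f^t\Big)^2dt\to0.
\]
\end{cor}

\subsection{Independent particles}

The next bound loses a constant per unit time, but it applies to all endpoint laws.

\begin{prop}\label{prop:indep}
Assume \eqref{eq:range}, and let $\tau>0$. Let $X_N,X_N'$ be $K$-regular with $\gamma_{X_N,X_N'}\to\gamma$ in $W_2$. There are paths from $X_N$ to $X_N'$, of duration $\tau$, whose action is at most
\[
B_\tau(\gamma)+C\Theta\tau+o(1).
\]
Here $C$ depends only on $d,s,\mu$, and in particular not on $K$.
\end{prop}

\begin{proof}
Let $Z$ have independent coordinates with laws $m_1,\dots,m_N$ on $\T^d$, and suppose that $\bar m\coloneqq\frac1N\sum_im_i$ has a bounded density. Expanding \eqref{eq:FN} gives
\[
\E F_N(Z)=\frac12\|\bar m-\mu\|_{\dot H^{-\sigma}}^2-\frac1{2N^2}\sum_i\|m_i\|_{\dot H^{-\sigma}}^2.
\]
By \eqref{eq:coercive}, therefore,
\begin{equation}\label{eq:indep}
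\E U_N(Z)\le\frac12\|\bar m-\mu\|_{\dot H^{-\sigma}}^2+Ca^{2\sigma}\mathsf L_N.
\end{equation}

Disintegrate an optimal plan from $\mu_{X_N}$ to $\mu$. This gives independent random displacements $\xi=(\xi_i)$ such that the average law of the points $x_i+\xi_i$ is $\mu$, and $\E\|\xi\|^2\le K^2a^{2\sigma}$. We claim that
\begin{equation}\label{eq:segment}
\E U_N(X_N+\beta\xi)\le C_K\kappa^2+Ca^{2\sigma}\mathsf L_N\qquad(0\le\beta\le1).
\end{equation}
If $\beta\le\frac12$, Lemma \ref{lem:OT}(a) shows that $X_N+\beta\xi$ is $2K$-separated. Its empirical measure is within $Ka^\sigma+\|\xi\|$ of $\mu$, so \eqref{eq:upper} and Jensen's inequality give the claim. If $\beta\ge\frac12$, the same lemma shows that the average law has density at most $2^d\|\mu\|_{L^\infty}$. This law is within $Ka^\sigma$ of $\mu$, so Lemma \ref{lem:OT}(b) and \eqref{eq:indep} give the claim.

Define $\xi'$ in the same way for $X_N'$, independently of $\xi$. The average $\tilde\gamma_N$ of the laws of the pairs $(x_i+\xi_i,x_i'+\xi_i')$ is admissible, and it tends to $\gamma$ in $W_2$. Put $\delta\coloneqq a^{2\sigma}/\kappa$, which tends to zero. By continuity of $B_1$, there are generalized flows of duration $\tau-2\delta$, with endpoint law $\tilde\gamma_N$ and action $B_\tau(\gamma)+o(1)$.

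We now define a random path in three stages.
\begin{enumerate}[(i)]
\item For a time $\delta$, move linearly from $X_N$ to $X_N+\xi$.
\item Independently for each $i$, let particle $i$ follow a path of the generalized flow, conditioned on the endpoints $(x_i+\xi_i,x_i'+\xi_i')$.
\item For a time $\delta$, move linearly from $X_N'+\xi'$ to $X_N'$.
\end{enumerate}
By \eqref{eq:segment}, the expected action of stages (i) and (iii) is at most
\[
C_K\Big(\frac{a^{2\sigma}}\delta+\frac{\Theta\delta\kappa^2}{a^{2\sigma}}+\Theta\delta\Big)=o(1).
\]
During stage (ii) the particles are independent, with average law $\mu$. The expected kinetic action is $B_\tau(\gamma)+o(1)$, and by \eqref{eq:indep} the expected potential action is at most $C\Theta\tau$. Some realization does at least as well as the expectation.
\end{proof}

\subsection{Convergence of the minimizers}

\begin{proof}[Proof of Theorem \ref{thm:Brenier}]
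The law $\gamma$ is admissible, since the endpoints are $K$-regular.

\textbf{The upper bound.} Fix $\delta>0$. By Proposition \ref{prop:classical}, there is a generalized flow $\eta'$ with endpoint law $\gamma$ and $A(\eta')\le B_T(\gamma)+\delta$ that has the following property. It is classical on finitely many disjoint closed intervals $I_k=[s_k,t_k]\subset(0,T)$, of total length at least $T-\delta$. Let $\Psi_k$ be the corresponding flow map from time $s_k$ to time $t_k$.

By independent sampling, choose families $\Omega_N=(\omega_1,\dots,\omega_N)$ of paths of $\eta'$ whose empirical measures tend to $\eta'$, in the distance $W_2$ built on the uniform norm. Their endpoint measures tend to $\gamma$. So, after relabeling and changing lifts,
\[
\|\Omega_N(0)-X_N^0\|+\|\Omega_N(T)-X_N^T\|\to0.
\]
For each $k$, let $Z_k$ be a ground state optimally matched with $\Omega_N(s_k)$. Both empirical measures tend to $\mu$, so $\|Z_k-\Omega_N(s_k)\|\to0$. Consequently $\|\Psi_k(Z_k)-\Omega_N(t_k)\|\to0$. All the configurations $Z_k$ and $\Psi_k(Z_k)$ are $K'$-regular, with $K'$ independent of $N$.

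On $I_k$, join $Z_k$ to $\Psi_k(Z_k)$ by Proposition \ref{prop:flow}. Since $\bth\kappa\to0$ and $\mu_{Z_k}\to\mu$, the action is at most that of $\eta'$ on $I_k$, plus $o(1)$. On each complementary interval, the pair measure of the two prescribed configurations tends to the endpoint law of $\eta'$ on that interval. We join them by Proposition \ref{prop:indep}. Adding the contributions gives
\[
\limsup_N\Ac_N(X_N)\le A(\eta')+C\Theta\delta\le B_T(\gamma)+(1+C\Theta)\delta.
\]
Letting $\delta\to0$, we obtain $\limsup_N\Ac_N(X_N)\le B_T(\gamma)$.

\textbf{The lower bound.} The kinetic actions are bounded, so $(\eta_N)$ is tight for uniform convergence. Along a subsequence, Skorokhod's theorem provides random paths $\omega_N$ with laws $\eta_N$ that converge uniformly, almost surely, to a path $\omega$ with law $\eta$. Its endpoint law is $\gamma$. By \eqref{eq:coercive},
\[
\int_0^TD(X_N^t)\,dt\le C(\vep_N^2+a^{2\sigma})\to0.
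\]
So $\omega(t)$ has law $\mu$ for almost every $t$, and then for every $t$ by continuity.

The derivatives $\dot\omega_N$ converge weakly to $\dot\omega$ in $L^2(dt\otimes d\mathbb P)$. Hence $\eta$ is a generalized flow, and
\[
B_T(\gamma)\le A(\eta)\le\liminf_N\frac12\int_0^T\|\dot X_N^t\|^2dt\le\limsup_N\Ac_N(X_N)\le B_T(\gamma).
\]
All of these are therefore equalities. So $\eta$ is a minimizer and the potential action tends to zero. The norms of $\dot\omega_N$ converge, so $\dot\omega_N\to\dot\omega$ strongly. The subsequence was arbitrary, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:KIE}]
Let $\eta$ be the law of the characteristics issued from $f^0$. It is a generalized flow; call its endpoint law $\gamma$. Let $\eta'$ be another generalized flow with this endpoint law, and couple the two so that the endpoints agree. Integrate Lemma \ref{lem:calib} against the coupling. On both sides the pressure contributes $\int_0^T\int p^t\,d\mu\,dt$, so
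\[
A(\eta')\ge A(\eta)+c_0\,\E\int_0^T|\dot\omega'-\dot\omega|^2dt.
\]
Thus $\eta$ is the unique minimizer.

Now sample $N$ pairs from $\gamma$, and match each of the two resulting configurations optimally with a ground state. This gives $C$-regular endpoints whose pair measures tend to $\gamma$ in $W_2$. Apply Theorem \ref{thm:Brenier} and Lemma \ref{lem:exist}.
\end{proof}

\appendix

\section{Approximation of generalized flows}\label{sec:app}

The results below are versions of known ones, adapted to the weight $\mu$ and to lifted endpoints. Continuity of the least action is due to Baradat \cite{Bar19}. Proposition \ref{prop:classical} is a weak form of Shnirelman's approximation theorem \cite{Shn94}, since we allow a small set of non-classical times. Its proof uses the localized plane waves of convex integration.

\subsection{Changing the endpoints}

\begin{lemma}\label{lem:glue}
For every $r\in(0,1]$ and every admissible $\gamma$,
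\begin{equation}\label{eq:small}
B_1(\gamma)\le Cr^2+C_r\int|y-x|^2d\gamma.
\end{equation}
Suppose that $\eta_m$ are generalized flows on $[0,T]$ with bounded action and endpoint laws $\gamma_m$, and that $\gamma_m'$ are admissible with $W_2(\gamma_m,\gamma_m')\to0$. Then there are $\delta_m\to0$ and generalized flows $\eta_m'$ with endpoint laws $\gamma_m'$ and $A(\eta_m')\le A(\eta_m)+o(1)$, which on $[\delta_m,T-\delta_m]$ are affine time changes of $\eta_m$. In particular, $B_T$ is finite and continuous.
\end{lemma}

\begin{proof}
For \eqref{eq:small}, we may conjugate by $M[\mu]$ and assume that $\mu\equiv1$. Let $(x,y)$ have law $\gamma$, and let $G$ be an independent standard Gaussian vector. The density $\rho^t$ of $x+t(y-x)+rG$ on $\T^d$ satisfies
\[
\rho^0=\rho^1=1,\qquad\rho^t\ge c_r,\qquad\|\rho^t\|_{C^2}\le C_r,\qquad\|\partial_t\rho^t\|_{C^1}\le C_r\E|y-x|.
\]
Move linearly from $x$ to $x+rG$. Then follow $t\mapsto M[\rho^t](x+t(y-x)+rG)$. Finally, move linearly from $y+rG$ to $y$. The position is uniformly distributed at all times, and \eqref{eq:Moser} gives \eqref{eq:small}.

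For the second assertion, couple $(x,y)\sim\gamma_m$ and $(x',y')\sim\gamma_m'$ optimally. The laws of $(x',x)$ and $(y,y')$ are admissible. By \eqref{eq:small}, they are the endpoint laws of generalized flows of unit duration and action at most $b_m$, for some positive $b_m\to0$. Run each of these two flows in time $\delta_m\coloneqq b_m^{1/2}$, and run $\eta_m$ between them in time $T-2\delta_m$. The three paths are sampled conditionally on their endpoints.
\end{proof}

\subsection{Almost classical flows}

\begin{prop}\label{prop:classical}
Let $\eta$ be a generalized flow on $[0,T]$, and let $\delta>0$. There is a generalized flow $\eta'$ with the same endpoint law and with $A(\eta')\le A(\eta)+\delta$, which is classical on finitely many disjoint closed intervals in $(0,T)$ of total length at least $T-\delta$.
\end{prop}

\begin{proof}
Call a generalized flow \emph{$n$-phase} on an interval if, on that interval, it is a sum of $n$ measures of the following kind. The measure with index $\alpha$ is carried by the integral curves of a smooth field $u_\alpha$, and its marginals have a smooth positive density $c_\alpha^t$. Thus $\sum_\alpha c_\alpha^t=\mu$, and a one-phase flow is classical. We prove two statements.
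\begin{enumerate}[(A)]
\item Every generalized flow can be approximated by flows with finitely many phases.
\item If $n\ge2$, every $n$-phase flow can be approximated by flows that are $(n-1)$-phase on finitely many intervals of almost full total length.
\end{enumerate}
Here approximation means that the endpoint laws converge in $W_2$, and that the upper limit of the actions is at most the original action.

These statements suffice. In both of them, Lemma \ref{lem:glue} restores the exact endpoint law. We may then substitute the new flow for the old one on any subinterval, by sampling it conditionally on the endpoints. Apply (A) once and then (B) repeatedly, on each interval obtained at the previous stage. After finitely many stages we reach $n=1$. Shrinking the intervals slightly makes them disjoint.

\medskip
\textbf{Proof of (A).} Let $\omega$ have law $\eta$. Choose a random path $\omega'$ that takes finitely many values, all smooth, with $\E\|\omega'-\omega\|_{H^1}^2$ small. Let $G$ be an independent standard Gaussian vector, and let $\Gamma_r$ be the density of $rG$ on $\T^d$. The point $\omega'(t)+rG$ has density $\rho^t=\E\,\Gamma_r(\cdot-\omega'(t))$, and
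\[
\partial_t\rho^t=-\E\big[\dot\omega'(t)\cdot\nabla\Gamma_r(\cdot-\omega'(t))\big].
\]
With $\omega$ in place of $\omega'$, the density would be $\mu*\Gamma_r$, which does not depend on time. So, for fixed $r$ and as $\omega'\to\omega$, we have $\rho^t\to\mu*\Gamma_r$ in $L^\infty_tC^2_x$ and $\partial_t\rho^t\to0$ in $L^2_tC^1_x$.

Let $\Xi^t\coloneqq M[\mu]^{-1}\circ M[\rho^t]$, which sends $\rho^t$ to $\mu$. Let first $\omega'\to\omega$ and then $r\to0$. By \eqref{eq:Moser} and the continuity of $M$, we have $\Xi^t\to\mathrm{id}$ in $L^\infty_tC^1_x$ and $\partial_t\Xi^t\to0$ in $L^2_tL^\infty_x$. The law of $t\mapsto\Xi^t(\omega'(t)+rG)$ is a generalized flow with one phase for each value of $\omega'$. It approximates $\eta$.

\medskip
\textbf{Proof of (B).} We merge phases $1$ and $2$. Set
\[
c\coloneqq c_1+c_2,\qquad q\coloneqq\frac{c_1}c,\qquad\bar u\coloneqq qu_1+(1-q)u_2,\qquad b\coloneqq u_1-u_2.
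\]
The flow of $\bar u$ transports $c$. We choose three small parameters, in this order: a mesh size $r$, a time step $\tau$, and a period $\ell$. The constants $C$ depend on the given flow but not on these parameters.

\emph{Step 1: a laminar flow.} Consider one time step $[t_0,t_0+\tau]$, and evaluate $c,q,b$ at time $t_0$. Partition $\T^d$ into cubes $Q$ of side $r$. Choose cutoffs $\chi_Q\in C_c^\infty(Q;[0,1])$ whose sum equals one outside a set of measure $r$. Let $b_Q$ and $q_Q$ be the values of $b$ and $q$ at the center of $Q$. Since $d\ge2$, there is a unit vector $e_Q\perp b_Q$.

Let $h_Q$ be the mollification at scale $r$ of the $1$-periodic function $\mathbf 1_{[0,q_Q)}-q_Q$, and let $H_Q$ be a bounded primitive of $h_Q$. Define a field $z$ by
\[
c\,z\coloneqq\ell\sum_Q\dive\Big[\chi_Q\,c\,H_Q\Big(\frac{e_Q\cdot x}\ell\Big)(b_Q\otimes e_Q-e_Q\otimes b_Q)\Big],
\]
where the divergence acts on the second index. By antisymmetry, $\dive(cz)=0$. On $Q$,
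\[
z=\chi_Q\,h_Q\Big(\frac{e_Q\cdot x}\ell\Big)b_Q+O_r(\ell).
\]
In particular $e_Q\cdot z=O_r(\ell)$. So along an integral curve of $z$, the phase $e_Q\cdot x/\ell$ changes by $O_r(\tau)$ during the step.

Let $Y^t$ be the flow of $z$ for time $t-t_0$, followed by the flow of $\bar u$ from $t_0$ to $t$. This is a smooth flow that sends $c^{t_0}$ to $c^t$. For $x\in Q$,
\begin{equation}\label{eq:Ydot}
\dot Y^t(x)=\bar u^{t_0}(x)+\chi_Q(x)\,h_Q\Big(\frac{e_Q\cdot x}\ell\Big)b_Q+O_r(\tau+\ell).
\end{equation}

Define $\vartheta_0$ on $Q$ as the indicator of the set where the fractional part of $e_Q\cdot x/\ell$ is less than $q(x)$. The field $\bar u+(\vartheta_0-q)b$ equals $u_1$ where $\vartheta_0=1$, and $u_2$ where $\vartheta_0=0$. For small $\ell$, the squared $L^2$ distance between $(\vartheta_0-q)b$ and $\sum_Q\chi_Qh_Q(e_Q\cdot x/\ell)b_Q$ is at most $Cr$.

As $\ell\to0$, the function $\vartheta_0$ converges weakly to $q$. A change of size $o(1)$ in $L^\infty$ therefore gives a function $\vartheta$, with values in $[0,1]$, such that $\int c\vartheta=\int c_1$. Put $c_1'\coloneqq c\vartheta$ and $c_2'\coloneqq c(1-\vartheta)$. If $\tau$ and then $\ell$ are small enough, \eqref{eq:Ydot} gives, for $\alpha=1,2$ and throughout the step,
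\begin{equation}\label{eq:follow}
\int|\dot Y^t-u_\alpha^t(Y^t)|^2c_\alpha'\,dx\le Cr,\qquad\|c_\alpha'-c_\alpha^{t_0}\|_{\dot H^{-1}}+W_2(c_\alpha',c_\alpha^{t_0})\le r^{1/2}\tau.
\end{equation}
Let $c_\alpha''$ be the image of $c_\alpha'$ under $Y^{t_0+\tau}$. Then $c_1''+c_2''=c^{t_0+\tau}$. Comparing $Y^t$ with the flow of $u_\alpha$, Gr\"onwall's lemma and \eqref{eq:follow} give $W_2(c_\alpha'',c_\alpha^{t_0+\tau})\le Cr^{1/2}\tau$. By Lemma \ref{lem:OT}(b),
\begin{equation}\label{eq:after}
\|c_\alpha''-c_\alpha^{t_0+\tau}\|_{\dot H^{-1}}\le Cr^{1/2}\tau.
\end{equation}

\emph{Step 2: sorting.} Replace each time step by three stages.
\begin{enumerate}[(i)]
\item For a time $r^{1/2}\tau$, move phase $\alpha=1,2$ from $c_\alpha^{t_0}$ to $c_\alpha'$ by Lemma \ref{lem:OT}(c). The other phases rest.
\item For a time $\tau$, let phases $1$ and $2$ follow $Y^t$. The other phases follow their own fields.
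\item For a time $r^{1/2}\tau$, move phase $\alpha=1,2$ from $c_\alpha''$ to $c_\alpha^{t_0+\tau}$ by Lemma \ref{lem:OT}(c), run backward. The other phases rest.
\end{enumerate}
Concatenate the stages within each phase, conditionally on the position at the junction. The interpolation in Lemma \ref{lem:OT}(c) is linear, so the sum of the two densities does not change during (i) and (iii). The total density is therefore always $\mu$. During (ii), the flow is $(n-1)$-phase.

By \eqref{eq:follow} and \eqref{eq:after}, each sorting stage has action at most $Cr^{1/2}\tau$ and moves the particles by at most $Cr^{1/2}\tau$ in $L^2$. By \eqref{eq:follow}, the action of stage (ii) exceeds that of the original step by at most $C(r^{1/2}+\tau)\tau$.

Let $E_k$ be the $L^2$ distance, after $k$ steps, between a particle of phase $\alpha$ and the integral curve of $u_\alpha$ with the same initial point. The same bounds give
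\[
E_{k+1}\le(1+C\tau)E_k+Cr^{1/2}\tau,
\]
so the final error is $O(r^{1/2})$. The total duration is $(1+2r^{1/2})T$. Rescale it to $T$ and let $r\to0$. This proves (B).
\end{proof}

\end{document}
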